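\documentclass[12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathbf{c}\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}

\title{Short proofs of the coincidence of freeness for arrangements
associated with gain graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gain graph defines two hyperplane arrangements, one by shifting and one by
tilting hyperplanes of the braid arrangement. Suyama, Torielli, and Tsujie
proved that the two are simultaneously inductively free along edges and
simultaneously divisionally free along edges. They also proved that the two are
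simultaneously free for signed graphs and, under a restriction on the tilting
parameter, for graphs on three vertices with integer gains.

We give simpler proofs of these four theorems. We rely neither on the known
classification of free signed-graphic arrangements nor on multiarrangements,
and we remove the restriction on the parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a \textbf{hyperplane arrangement} we mean a finite set of affine hyperplanes
of $\mathbb{K}^{n}$, where $\mathbb{K}$ is a field. It is \textbf{central} when
all its members are linear. \textbf{Freeness} of a central arrangement is a
condition on a module of vector fields (Definition~\ref{def:free}). It is often
verified through one of two recursive sufficient conditions, \textbf{inductive
freeness} \cite{OT} and \textbf{divisional freeness} \cite{Abe16}.

Athanasiadis \cite{Ath} enlarged the braid arrangement by hyperplanes
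$x_i-x_j=1$, indexed by the arcs of an acyclic digraph. Bailey \cite{Bai} used
the hyperplanes $x_i=qx_j$ and the coordinate hyperplanes instead. They arrived
at the same criterion for freeness. Suyama, Torielli, and Tsujie \cite{STT}
studied this coincidence in the following setting.

\begin{definition}
Let $G$ be the additive group $\mathbb{Z}$ or $\mathbb{F}_p$, with $p$ prime.
A \textbf{simple gain graph} $\Gamma$ has a finite vertex set $V$ and a finite
set $E$ of edges $[i,j,g]$, where $i,j\in V$ are distinct, $g\in G$, and
$[i,j,g]$ is identified with $[j,i,-g]$.
\end{definition}

\begin{definition}
Fix $q\in\mathbb{C}^{\times}$ of infinite order if $G=\mathbb{Z}$, and of order
$p$ if $G=\mathbb{F}_p$. The \textbf{cone over the affinographic arrangement}
and the \textbf{bias arrangement} of $\Gamma$ are
\begin{align*}
\cA(\Gamma)&\coloneqq\bigl\{\{z=0\}\bigr\}\cup
  \bigl\{\{x_i-x_j-gz=0\}\bigm| [i,j,g]\in E\bigr\},\\
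\B(\Gamma)&\coloneqq\bigl\{\{x_i=0\}\bigm| i\in V\bigr\}\cup
  \bigl\{\{x_i-q^{g}x_j=0\}\bigm| [i,j,g]\in E\bigr\}.
\end{align*}
The first is taken over $\mathbb{Q}$ if $G=\mathbb{Z}$ and over $\mathbb{F}_p$
if $G=\mathbb{F}_p$. The second is taken over $\mathbb{C}$.
\end{definition}

We reprove the four main theorems of \cite{STT}. The words \emph{along edges}
are explained in Definition~\ref{def:along}.

\begin{theorem}\label{thm:IF}
For every simple gain graph $\Gamma$, the arrangement $\cA(\Gamma)$ is
inductively free along edges if and only if $\B(\Gamma)$ is.
\end{theorem}

\begin{theorem}\label{thm:DF}
For every simple gain graph $\Gamma$, the arrangement $\cA(\Gamma)$ is
divisionally free along edges if and only if $\B(\Gamma)$ is.
\end{theorem}

\begin{theorem}\label{thm:signed}
If $G=\mathbb{F}_2$, then $\cA(\Gamma)$ is free if and only if $\B(\Gamma)$ is
free.
\end{theorem}

\begin{theorem}\label{thm:three}
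If $G=\mathbb{Z}$ and $|V|=3$, then $\cA(\Gamma)$ is free if and only if
$\B(\Gamma)$ is free. In that case both are inductively free along edges.
\end{theorem}

In \cite{STT}, the equivalence in Theorem~\ref{thm:three} is proved for $q$
transcendental or positive real. Here $q$ is any nonzero complex number that is
not a root of unity. Whether the two arrangements are simultaneously free for
every $\Gamma$ is asked in \cite{STT}, and we do not settle that question.

The original proofs of Theorems~\ref{thm:IF} and~\ref{thm:DF} are already
short, so the saving there is modest. They compare characteristic polynomials
by an induction, pass to exponents by Terao's factorization theorem, and then
run two more inductions. We observe that in each theorem the two conditions are
one recursion on graphs. For Theorem~\ref{thm:IF} this requires only the
addition theorem, with no characteristic polynomials and no factorization
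theorem. For Theorem~\ref{thm:DF} it requires only Whitney's formula.

The saving is larger for the other two theorems. The original proof of
Theorem~\ref{thm:signed} rests on the classification of free signed-graphic
arrangements, which is the subject of the two papers \cite{STT19,TT} and uses
Abe's division theorem. We replace these by a one-page lemma on graphs and an
interpolation argument, and recover the freeness criterion of \cite{TT} on the
way. The original proof of Theorem~\ref{thm:three} uses Yoshinaga's criterion
\cite{Yos}, Wakamiko's computation of exponents \cite{Wak}, and the
nonvanishing of certain Schur polynomials. We look instead at one largest and
one smallest gain.

Section~\ref{sec:prelim} lists the classical results that we use and fixes
notation. Theorems~\ref{thm:IF} and~\ref{thm:DF} are proved in
Section~\ref{sec:main}, Theorem~\ref{thm:signed} in Section~\ref{sec:signed},
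and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a central arrangement in $\mathbb{K}^n$, and $\alpha_H$ is
a linear form with kernel $H\in\C$.

\subsection{Characteristic polynomials of hyperplane arrangements}

The \textbf{characteristic polynomial} is given by Whitney's formula
\cite[Lemma 2.55]{OT}:
\begin{equation}\label{eq:whitney}
\chi(\C,t)=\sum_{\mathcal{D}\subseteq\C}(-1)^{|\mathcal{D}|}\,
t^{\dim\bigcap_{H\in\mathcal{D}}H}.
\end{equation}
The \textbf{restriction} of $\C$ to $H\in\C$ is
$\C^H\coloneqq\{H\cap H'\mid H'\in\C\setminus\{H\}\}$. The
\textbf{localization} of $\C$ at a subspace consists of the members of $\C$
that contain the subspace.

\subsection{Freeness of hyperplane arrangements}

\begin{definition}\label{def:free}
Let $S$ be the coordinate ring of $\mathbb{K}^n$. Let $D(\C)$ be the graded
$S$-module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$
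for all $H\in\C$. We call $\C$ \textbf{free} if $D(\C)$ is free. The polynomial
degrees of a homogeneous basis then form the multiset $\exp(\C)$ of
\textbf{exponents}.
\end{definition}

We recall some basic facts from \cite[Chapter 4]{OT}. The exponents sum to
$|\C|$. If $\C$ is free and nonempty, the Euler derivation $\theta_0$, of
degree $1$, belongs to a homogeneous basis. A nonempty arrangement of $m$ lines
through the origin of a plane is free with exponents $\{1,m-1\}$.
\textbf{Saito's criterion} says that $n$ elements of $D(\C)$ form a basis
exactly when their coefficient determinant is a nonzero scalar multiple of
$\prod_H\alpha_H$.

\begin{theorem}[Addition--deletion, {\cite[Theorem 4.51]{OT}}]\label{thm:AD}
Let $H\in\C$, let $\varepsilon$ be a multiset, and let $d$ be an integer. Any
two of the following statements imply the third.
\begin{enumerate}[(1)]
\item $\C^H$ is free with exponents $\varepsilon$.
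\item $\C\setminus\{H\}$ is free with exponents $\varepsilon\cup\{d\}$.
\item $\C$ is free with exponents $\varepsilon\cup\{d+1\}$.
\end{enumerate}
\end{theorem}

The next result is needed only in Section~\ref{sec:signed}.

\begin{proposition}[{\cite[Theorems 4.37 and 4.137]{OT}}]\label{prop:local}
If $\C$ is free, then every localization of $\C$ is free, and
$\chi(\C,t)=\prod_{d\in\exp(\C)}(t-d)$.
\end{proposition}

\subsection{Deletion and contraction of gain graphs}

We let $\HH$ stand for either $\cA$ or $\B$, fixed within each argument. For
$e=[i,j,g]$ we write $\alpha_e$ for $x_i-x_j-gz$ or $x_i-q^gx_j$ accordingly.
Up to a scalar, this form depends only on $e$.

The \textbf{deletion} $\Gamma\setminus e$ omits the edge $e$, and
$\HH(\Gamma\setminus e)$ omits its hyperplane. The \textbf{contraction}
$\Gamma/e$, for a chosen direction $(i,j,g)$ of $e$, has vertex set
$V\setminus\{i\}$. The edges between $i$ and $j$ are dropped, every other edge
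$[k,i,h]$ becomes $[k,j,h+g]$, and repeated edges are identified.

The arrangement $\HH(\Gamma/e)$ is the restriction of $\HH(\Gamma)$ to
$\{\alpha_e=0\}$. To see this, eliminate $x_i$. The form of $[k,i,h]$ turns
into that of $[k,j,h+g]$. The forms of the edges parallel to $e$ turn into
nonzero multiples of $z$ (for $\cA$) or of $x_j$ (for $\B$). For $\B$, the form
$x_i$ also turns into a multiple of $x_j$.

\begin{definition}[\cite{STT}]\label{def:along}
If $E=\varnothing$, then $\HH(\Gamma)$ has both of the following properties.
Otherwise they are defined recursively.
\begin{enumerate}[(1)]
\item $\HH(\Gamma)$ is \textbf{inductively free along edges} if, for some edge
$e$, both $\HH(\Gamma\setminus e)$ and $\HH(\Gamma/e)$ are so and
$\exp(\HH(\Gamma/e))\subseteq\exp(\HH(\Gamma\setminus e))$.
\item $\HH(\Gamma)$ is \textbf{divisionally free along edges} if, for some edge
$e$, the arrangement $\HH(\Gamma/e)$ is so and $\chi(\HH(\Gamma/e),t)$ divides
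$\chi(\HH(\Gamma),t)$.
\end{enumerate}
\end{definition}

By Theorem~\ref{thm:AD}, property (1) implies freeness.

\section{Proofs of Theorems \ref{thm:IF} and \ref{thm:DF}}\label{sec:main}

When $\HH(\Gamma)$ is free, we define its \textbf{reduced exponents} by
deleting one entry $1$ from the exponents if $\HH=\cA$, and by subtracting $1$
from every exponent if $\HH=\B$. Neither operation affects inclusions between
multisets of exponents. Likewise, Theorem~\ref{thm:AD} for the hyperplane of an
edge reads the same in terms of reduced exponents.

\begin{theorem}[Restatement of Theorem \ref{thm:IF}]
$\cA(\Gamma)$ is inductively free along edges if and only if $\B(\Gamma)$ is.
\end{theorem}

\begin{proof}
For an edgeless graph, both arrangements have reduced exponents
$\{0,\dots,0\}$. So, by Definition~\ref{def:along} and Theorem~\ref{thm:AD},
$\HH(\Gamma)$ is inductively free along edges with reduced exponents
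$\varepsilon$ exactly when the pair $(\Gamma,\varepsilon)$ can be derived from
the pairs $(\text{edgeless graph},\{0,\dots,0\})$ by the rule
\begin{equation}\label{eq:rule}
(\Gamma/e,\ \varepsilon)\ \text{ and }\
(\Gamma\setminus e,\ \varepsilon\cup\{d\})
\quad\Longrightarrow\quad(\Gamma,\ \varepsilon\cup\{d+1\}).
\end{equation}
This condition does not involve $\HH$.
\end{proof}

Call $F\subseteq E$ \textbf{balanced} if some function $h\colon V\to G$
satisfies $h(i)-h(j)=g$ for all $[i,j,g]\in F$. Let $c(F)$ be the number of
components of $(V,F)$, and put
\[
P_\Gamma(t)\coloneqq\sum_{F\text{ balanced}}(-1)^{|F|}\,t^{c(F)}.
\]
This is Zaslavsky's balanced chromatic polynomial, and the identities below go
back to him \cite{Zas95}.

\begin{lemma}\label{lem:chi}
$\chi(\cA(\Gamma),t)=(t-1)P_\Gamma(t)$ and
$\chi(\B(\Gamma),t)=P_\Gamma(t-1)$.
\end{lemma}

\begin{proof}
Group the terms of \eqref{eq:whitney} by the set $F$ of edges they use.

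For $\cA$, the equations of $F$ together with $z=0$ have a solution space of
dimension $c(F)$. Dropping $z=0$ raises the dimension by one if $F$ is
balanced, and changes nothing otherwise. Thus $F$ contributes
$(-1)^{|F|}(t-1)t^{c(F)}$ or $0$, respectively.

For $\B$, the sum over sets of coordinate hyperplanes factors over the
components of $(V,F)$. On a balanced component the solutions form a line lying
in no coordinate hyperplane, which gives the factor $t-1$. On an unbalanced
component the only solution is zero, which gives the factor $0$.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:DF}]
$\cA(\Gamma)$ is divisionally free along edges if and only if $\B(\Gamma)$ is.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chi}, for either choice of $\HH$ the divisibility condition
in Definition~\ref{def:along}(2) says that $P_{\Gamma/e}$ divides $P_\Gamma$.
The two recursive definitions are therefore identical.
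\end{proof}

\section{Proof of Theorem \ref{thm:signed}}\label{sec:signed}

Let $G=\mathbb{F}_2$, so that $q=-1$. Edges of gain $0$ are \textbf{positive}
and edges of gain $1$ are \textbf{negative}. Two adjacent vertices are joined
either by a \textbf{single} edge or by a \textbf{double} edge, that is, by one
edge of each sign. The sign of a path or cycle is the product of the signs of
its edges. Cycles have length at least three, and a cycle is balanced exactly
when it is positive. We write $\Gamma[U]$ for the subgraph induced on $U$.

\textbf{Switching} at $v$ reverses the signs of the edges at $v$. It amounts to
the coordinate change $x_v\mapsto x_v+z$ or $x_v\mapsto-x_v$, so it preserves
freeness. The following conditions are invariant under switching and pass to
induced subgraphs.
\begin{enumerate}[(C1)]
\item After any sequence of switchings, the positive edges form a chordal
graph, that is, a graph with no induced cycle of length at least four.
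\item Every unbalanced cycle has two vertices joined by a double edge.
\item There are no four distinct vertices $a,a',b,b'$ such that $aa'$ and $bb'$
are double and the other four pairs are joined by single edges.
\end{enumerate}
They are a rewording of the conditions of Torielli and Tsujie \cite{TT}. Their
necessity is shown by localization, as in \cite{STT19,TT,STT}.

\begin{lemma}\label{lem:necessary}
If $\HH(\Gamma)$ is free, then $\Gamma$ satisfies \textup{(C1)--(C3)}.
\end{lemma}

\begin{proof}
Let $U\subseteq V$. Localize $\cA(\Gamma)$ at
$\{z=0,\ x_i=x_j\ (i,j\in U)\}$, or $\B(\Gamma)$ at $\{x_i=0\ (i\in U)\}$. Up
to unused coordinates, the result is $\HH(\Gamma[U])$. Localizing either
arrangement at $\{x_i=x_j\ (i,j\in U)\}$ leaves just the hyperplanes of the
positive edges of $\Gamma[U]$. By Proposition~\ref{prop:local},
Lemma~\ref{lem:chi}, and \eqref{eq:whitney}, the polynomial $P_\Sigma$
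therefore has only real roots whenever $\Sigma$ is $\Gamma[U]$ or its subgraph
of positive edges. The same holds after switching.

If (C1) fails, we may take for $\Sigma$ a positive cycle of length $n\geq4$.
Then $P_\Sigma=(t-1)^n+(-1)^n(t-1)$, which has nonreal roots.

If (C2) fails, take a shortest cycle $\Sigma$ violating it, of length
$n\geq 3$. A chord would split off a shorter such cycle, so $\Sigma$ is
induced. Then $P_\Sigma=(t-1)^n-(-1)^n$, which has nonreal roots.

If (C3) fails, the four vertices induce a graph $\Sigma$ with $8$ edges, $26$
pairs of nonparallel edges, and $4$ balanced triangles. Hence
$P_\Sigma=t(t^3-8t^2+22t-c)$ for some $c$. The derivative $3t^2-16t+22$ of the
cubic has no real root, so the cubic has nonreal roots.
\end{proof}

Call $X\subseteq V$ \textbf{convex} if, for every path with distinct ends
$a,b\in X$ and no interior vertex in $X$, there is an edge $ab$ with the same
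sign as the path. A vertex $v$ is \textbf{simplicial} if $V\setminus\{v\}$ is
convex; these are the link simplicial vertices of \cite{Zas01,TT}. A
\textbf{double clique} is a set of vertices any two of which are joined by a
double edge. These notions are invariant under switching, and double cliques
are convex. We shall use the following immediate consequence of chordality.
\begin{enumerate}
\item[(F)] In a chordal graph, a vertex that is outside an induced path and
adjacent to both its ends is adjacent to all its vertices.
\end{enumerate}

The next lemma is a signed analogue of Dirac's decomposition of chordal graphs
\cite{Dir}. Decompositions of this kind are studied for matroids in \cite{Tsu}.
The proof borrows the idea of growing a convex set from \cite{FJ}, and the
choice of vertex from maximum cardinality search \cite{TY}.

\begin{lemma}\label{lem:split}
Suppose that $\Gamma$ is nonempty, satisfies \textup{(C1)--(C3)}, and has no
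simplicial vertex. Then $V$ is the union of two proper subsets $V_1,V_2$ such
that $V_1\cap V_2$ is a double clique and every edge lies within $V_1$ or
within $V_2$.
\end{lemma}

\begin{proof}
Let $K$ be a double clique of largest cardinality. We have $K\neq V$, since
otherwise every vertex is simplicial. Choose $X$ maximal among the convex sets
with $K\subseteq X\subsetneq V$. Let $W$ be the vertex set of a component of
$\Gamma[V\setminus X]$, and let $N$ be the set of vertices of $X$ with a
neighbor in $W$. We show that $N$ is a double clique and that $N\neq X$. Then
$V_1=W\cup N$ and $V_2=V\setminus W$ are as required.

Call a path $w_0\cdots w_ku$, with all $w_i\in W$ and $u\in N$, \emph{bad} if
no edge $w_0u$ has the same sign as the path. This forces $k\geq1$. Every
$w\in W$ begins a bad path. Indeed, $X\cup\{w\}\neq V$ because $w$ is not
simplicial, so $X\cup\{w\}$ is not convex, and a path witnessing this must have
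$w$ as an end. Let $W^*$ be the set of vertices of $W$ with the most edges
to $N$.

\smallskip
\emph{Step 1: bad paths from $W^*$.}
Let $\pi=w_0\cdots w_ku$ be a bad path with $w_0\in W^*$, shortest among the
bad paths with these ends. Switch so that all its edges are positive. Then
$\pi$ is an induced path in the graph of positive edges. If
$s\in N\setminus\{u\}$ is joined to $w_0$ by an edge, then convexity gives an
edge $su$ of the same sign. Applying (F), after switching at $s$ if that sign
is negative, we obtain:
\begin{enumerate}
\item[(a)] For every edge from $w_0$ to a vertex $s\in N\setminus\{u\}$, each
$w_i$ has an edge to $s$ of the same sign.
\end{enumerate}
Since $w_0\in W^*$, it follows that no $w_i$ has more edges to $u$ than $w_0$
has. But $w_k$ has one, and $w_0$ has no positive one. So $w_0u$ is a negative
single edge, and:
\begin{enumerate}
\item[(b)] If $w_i$ is adjacent to $u$, then $w_iu$ is single, $w_i\in W^*$,
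and $w_i$ has exactly the same edges to $N\setminus\{u\}$ as $w_0$.
\end{enumerate}
In particular, every vertex of $W^*$ is adjacent to every vertex of $N$.
Otherwise a shortest path between them through $W$ would be bad, and we have
just seen that the ends of such a path are adjacent.

\smallskip
\emph{Step 2: a double edge in $W$.}
From now on let $\pi$ be shortest among all bad paths beginning in $W^*$, again
switched to have positive edges. For $0<i<k$ the vertex $w_i$ is not adjacent
to $u$. Otherwise $w_iu$ would be a negative single edge, and by (b) the path
$w_i\cdots w_ku$ would be a shorter bad path beginning in $W^*$.

The cycle formed by $\pi$ and $w_0u$ is unbalanced, so by (C2) two of its
vertices are joined by a double edge. By (b), neither of them is $u$. As $\pi$
has no positive chord, they are consecutive, say $w_j$ and $w_{j+1}$.

\smallskip
\emph{Step 3: $N$ is a double clique.}
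Let $s\in N\setminus\{u\}$. It is adjacent to $w_0$, and hence to every $w_i$
by (a). There are paths $sw_0u$ and $sw_0\cdots w_ku$ of opposite signs, so
$su$ is double by convexity. For any other $s'\in N\setminus\{u\}$, there are
paths $sw_jw_{j+1}s'$ of both signs, so $ss'$ is double too.

\smallskip
\emph{Step 4: $N\neq X$.}
Suppose that $N=X$. Then $N=K$ by the choice of $K$. If $w_0s$ were double for
all $s\in N\setminus\{u\}$, then by (a) the set
$(N\setminus\{u\})\cup\{w_j,w_{j+1}\}$ would be a larger double clique. So some
$w_0s$ with $s\in N\setminus\{u\}$ is single. By (b), $w_ks$ is single and has
the same sign.

In the cycle of Step 2, replace the positive edge $w_jw_{j+1}$ by the negative
one. The new cycle is balanced, so we may temporarily switch all its edges to
be positive. Apply (F) to $u$ and a shortest path of positive edges from $w_0$
to $w_k$ within $\{w_0,\dots,w_k\}$. Since $u$ is adjacent to none of
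$w_1,\dots,w_{k-1}$, that path has length one. Thus some edge $w_0w_k$ forms a
balanced triangle with $w_0u$ and $w_ku$.

With the signs of Step 2, this edge is negative. It therefore forms an
unbalanced triangle with the single edges $w_0s$ and $w_ks$, and (C2) shows
that $w_0w_k$ is double. Now $w_0w_k$ and $su$ are double, while $w_0s$,
$w_ks$, $w_0u$, $w_ku$ are single. This contradicts (C3).
\end{proof}

The following lemma could now be deduced from \cite{Tsu}, but a direct proof is
short. It treats derivations as splines, as is done for graphic arrangements
in \cite{DiP}.

\begin{lemma}\label{lem:sufficient}
If $\Gamma$ satisfies \textup{(C1)--(C3)}, then $\HH(\Gamma)$ is free.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|\leq1$ being clear.

Suppose first that $v$ is simplicial, and let $\varepsilon$ be the reduced
exponents of $\HH(\Gamma[V\setminus\{v\}])$. Adding $v$ as an isolated vertex
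gives a free arrangement with reduced exponents $\varepsilon\cup\{0\}$. Now add
the edges at $v$ one at a time. Since $v$ is simplicial, contracting the edge
just added gives back $\Gamma[V\setminus\{v\}]$. By Theorem~\ref{thm:AD}, after
$k$ edges the arrangement is free with reduced exponents
$\varepsilon\cup\{k\}$.

Otherwise take $V_1,V_2$ from Lemma~\ref{lem:split} and put $N=V_1\cap V_2$.
Let $S$ be the coordinate ring of the ambient space of $\HH(\Gamma)$. For
$U\subseteq V$ define
\[
M(U)\coloneqq\bigl\{f\in S^U\bigm|\alpha_e\text{ divides }f_i-f_j
\text{ for every edge }e=[i,j,g]\text{ of }\Gamma[U]\bigr\}.
\]
The map $f\mapsto\sum_i x_if_i\,\partial_{x_i}$ identifies $M(V)$ with
$D(\B(\Gamma))$, because
$x_if_i-q^gx_jf_j\equiv x_i(f_i-f_j)\pmod{\alpha_e}$. In the other case, the
map $f\mapsto\sum_i f_i\,\partial_{x_i}$ identifies $M(V)$ with
$\{\theta\in D(\cA(\Gamma))\mid\theta(z)=0\}$, which is a complement of
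$S\theta_0$. So $\HH(\Gamma)$ is free exactly when $M(V)$ is. For $U\neq V$,
the module $M(U)$ arises from the corresponding module of $\Gamma[U]$ by
adjoining variables, so it is free by induction.

Put $\varphi_i=x_i(x_i-z)$ if $\HH=\cA$, and $\varphi_i=x_i^2$ if $\HH=\B$. In
both cases $\varphi_i-\varphi_j$ is the product of the forms of $[i,j,0]$ and
$[i,j,1]$; for $\cA$ this uses characteristic $2$. Hence
$(\Phi(\varphi_i))_{i\in V}\in M(V)$ for every polynomial $\Phi\in S[T]$.

The restrictions of these elements exhaust $M(N)$, by Newton interpolation.
Indeed, number $N$ as $1,\dots,n$, and let $f\in M(N)$ satisfy
$f_1=\dots=f_{k-1}=0$. Since $N$ is a double clique,
$f_k=c\prod_{j<k}(\varphi_k-\varphi_j)$ for some $c\in S$. Subtracting the
element given by $\Phi=c\prod_{j<k}(T-\varphi_j)$ makes $f_k$ vanish as well.

Thus every element of $M(N)$ extends to $M(V_1)$. Restriction and the
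difference of restrictions therefore give an exact sequence
\[
0\longrightarrow M(V)\longrightarrow M(V_1)\oplus M(V_2)
\longrightarrow M(N)\longrightarrow0 .
\]
It splits because $M(N)$ is free. So $M(V)$ is a finitely generated graded
projective module, and hence free.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:signed}]
If $G=\mathbb{F}_2$, then $\cA(\Gamma)$ is free if and only if $\B(\Gamma)$ is
free.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, each statement is
equivalent to (C1)--(C3).
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

We need one fact about free arrangements in dimension three. It is a form of
results of Faenzi and Vall\`es \cite{FV} and Abe \cite[Corollary 1.2]{Abe14},
and we include a proof.

\begin{lemma}\label{lem:rank3}
Let $\C$ be a free arrangement in $\mathbb{K}^3$ with exponents
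$\{1,\delta_1,\delta_2\}$, where $\delta_1\leq\delta_2$. If $H\in\C$ and
$|\C^H|>\delta_1$, then $\C\setminus\{H\}$ is free and
$\exp(\C^H)\subseteq\exp(\C\setminus\{H\})$.
\end{lemma}

\begin{proof}
We have $\exp(\C^H)=\{1,\nu\}$ with $\nu=|\C^H|-1\geq\delta_1$. If
$\nu=\delta_1$, apply Theorem~\ref{thm:AD}.

If $\nu>\delta_1$, take a basis $\theta_0,\theta_1,\theta_2$ of $D(\C)$ with
$\deg\theta_i=\delta_i$ for $i=1,2$. The restriction of $\theta_1$ to $H$ lies
in $D(\C^H)$ and has degree less than $\nu$, so it is a multiple of the Euler
derivation. After subtracting a multiple of $\theta_0$, we may assume that
$\theta_1$ is divisible by $\alpha_H$. By Saito's criterion,
$\theta_0,\theta_1/\alpha_H,\theta_2$ is a basis of $D(\C\setminus\{H\})$, and
Theorem~\ref{thm:AD} gives the inclusion.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:three}]
If $G=\mathbb{Z}$ and $|V|=3$, then $\cA(\Gamma)$ is free if and only if
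$\B(\Gamma)$ is free. In that case both are inductively free along edges.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:IF}, it suffices to show that $\HH(\Gamma)$ is inductively
free along edges whenever it is free. We use induction on $|E|$.

If all edges of a graph join the same two vertices, then every contraction is
edgeless, and rule \eqref{eq:rule} shows that its arrangements are inductively
free along edges. This covers all graphs on two vertices. It also lets us
assume that $V=\{1,2,3\}$ and that $\Lambda_{12}$ and $\Lambda_{23}$ are
nonempty, where $\Lambda_{ij}\coloneqq\{g\mid[i,j,g]\in E\}$.

Let $n(e)$ be the number of edges of $\Gamma/e$. Put $a=\max\Lambda_{12}$ and
$b=\min\Lambda_{23}$. As in the usual proof of the sumset inequality for
integers, the sets $a+\Lambda_{23}$ and $\Lambda_{12}+b$ meet only in $a+b$.
Hence
\begin{align*}
n([1,2,a])+n([2,3,b])
&=|\Lambda_{13}\cup(a+\Lambda_{23})|+|\Lambda_{13}\cup(\Lambda_{12}+b)|\\
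&\geq|\Lambda_{13}|+|(a+\Lambda_{23})\cup(\Lambda_{12}+b)|=|E|-1 .
\end{align*}
The reduced exponents of $\HH(\Gamma)$ have the form $\{0,d_1,d_2\}$, with
$d_1\leq d_2$ and $d_1+d_2=|E|$. So one of these two edges, say $e$, satisfies
$n(e)\geq\lfloor|E|/2\rfloor\geq d_1$.

Now apply Lemma~\ref{lem:rank3} to $H=\{\alpha_e=0\}$. For $\C=\B(\Gamma)$ we
have $\delta_1=d_1+1$ and $|\C^H|=n(e)+2$. For $\cA(\Gamma)$, let $\C$ be its
quotient by the line $\{z=0,\ x_1=x_2=x_3\}$, which only removes an exponent
$0$. Then $\delta_1=d_1$ and $|\C^H|=n(e)+1$. In both cases
$\HH(\Gamma\setminus e)$ is free and its exponents contain those of
$\HH(\Gamma/e)$. The first of these arrangements is inductively free along
edges by induction, and the second is so because $\Gamma/e$ has two vertices.
Hence $\HH(\Gamma)$ is inductively free along edges.
\end{proof}

\begin{thebibliography}{STT24}

\bibitem[Abe14]{Abe14} T.~Abe, \emph{Roots of characteristic polynomials and
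intersection points of line arrangements}, J. Singul. \textbf{8} (2014),
100--116.

\bibitem[Abe16]{Abe16} T.~Abe, \emph{Divisionally free arrangements of
hyperplanes}, Invent. Math. \textbf{204} (2016), 317--346.

\bibitem[Ath98]{Ath} C.~A. Athanasiadis, \emph{On free deformations of the
braid arrangement}, European J. Combin. \textbf{19} (1998), 7--18.

\bibitem[Bai97]{Bai} G.~D. Bailey, \emph{Tilings of zonotopes: discriminantal
arrangements, oriented matroids, and enumeration}, Ph.D. thesis, University of
Minnesota, 1997.

\bibitem[DiP17]{DiP} M.~DiPasquale, \emph{Generalized splines and graphic
arrangements}, J. Algebraic Combin. \textbf{45} (2017), 171--189.

\bibitem[Dir61]{Dir} G.~A. Dirac, \emph{On rigid circuit graphs}, Abh. Math.
Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem[FJ86]{FJ} M.~Farber and R.~E. Jamison, \emph{Convexity in graphs and
hypergraphs}, SIAM J. Algebraic Discrete Methods \textbf{7} (1986), 433--444.

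\bibitem[FV14]{FV} D.~Faenzi and J.~Vall\`es, \emph{Logarithmic bundles and
line arrangements, an approach via the standard construction}, J. Lond. Math.
Soc. \textbf{90} (2014), 675--694.

\bibitem[OT92]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes},
Grundlehren Math. Wiss., vol. 300, Springer, 1992.

\bibitem[STT19]{STT19} D.~Suyama, M.~Torielli, and S.~Tsujie, \emph{Signed
graphs and the freeness of the Weyl subarrangements of type $B_\ell$}, Discrete
Math. \textbf{342} (2019), 233--249.

\bibitem[STT24]{STT} D.~Suyama, M.~Torielli, and S.~Tsujie, \emph{Freeness of
hyperplane arrangements associated with gain graphs}, arXiv:2403.08304 (2024).

\bibitem[Tsu20]{Tsu} S.~Tsujie, \emph{Modular construction of free hyperplane
arrangements}, SIGMA \textbf{16} (2020), 080.

\bibitem[TT20]{TT} M.~Torielli and S.~Tsujie, \emph{Freeness of hyperplane
arrangements between Boolean arrangements and Weyl arrangements of type
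$B_\ell$}, Electron. J. Combin. \textbf{27} (2020); arXiv:1807.02432.

\bibitem[TY84]{TY} R.~E. Tarjan and M.~Yannakakis, \emph{Simple linear-time
algorithms to test chordality of graphs, test acyclicity of hypergraphs, and
selectively reduce acyclic hypergraphs}, SIAM J. Comput. \textbf{13} (1984),
566--579.

\bibitem[Wak07]{Wak} A.~Wakamiko, \emph{On the exponents of
2-multiarrangements}, Tokyo J. Math. \textbf{30} (2007), 99--116.

\bibitem[Yos05]{Yos} M.~Yoshinaga, \emph{On the freeness of 3-arrangements},
Bull. London Math. Soc. \textbf{37} (2005), 126--134.

\bibitem[Zas95]{Zas95} T.~Zaslavsky, \emph{Biased graphs. III. Chromatic and
dichromatic invariants}, J. Combin. Theory Ser. B \textbf{64} (1995), 17--88.

\bibitem[Zas01]{Zas01} T.~Zaslavsky, \emph{Supersolvable frame-matroid and
graphic-lift lattices}, European J. Combin. \textbf{22} (2001), 119--133.

\end{thebibliography}

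\end{document}
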